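\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sM}{\mathsf M}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Exact and Asymptotically Optimal Sensitivity Analysis\\ for Attributable Effects in Case$^2$ Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matched case$^2$ study compares each case of one type with $J-1$ cases of another type in order to bound the number of cases caused by a treatment. Chen, Ye and Small bounded the treatment probabilities in such a study under the null hypothesis of no effect, allowing for hidden bias and changes of case type. We extend their upper bound to heterogeneous effects without monotonicity, and determine the best inference that it supports. For $J\ge3$, the standard inversion of the Mantel--Haenszel test generally falls short of the sharp lower bound on the attributable effect by an amount proportional to the sample size. We give a prediction limit, computed from a sum of geometric variables, that is valid at every sample size. It converges to the sharp bound, and no valid limit is more accurate at the root-$n$ scale. An adaptive version is never below the standard limit at a slightly smaller level, and we show that this change of level is unavoidable.
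\end{abstract}

\section{Introduction}

\subsection{Background: Case$^2$ Studies and Attributable Effects}

A case$^2$ study has no healthy referents. It compares exposure to a treatment among cases of one type, called narrow, with exposure among cases of a second type, called marginal. \citet{R05} showed how this comparison bounds the attributable effect, the number of narrow cases brought about by the treatment, when marginal cases are unaffected.

\citet{CYS}, henceforth CYS, allow for hidden bias and changes of case type through three parameters $\Gamma,\Theta,\Delta$. Their main result (their Proposition 1) assumes Fisher's null hypothesis. It implies that in a matched set of $J$ cases, $m$ of them treated, the odds that the narrow case is treated are at most $\Gamma\Theta\Delta\,m/(J-m)$. They then form a prediction interval by inverting the Mantel--Haenszel test at the least favorable allocation of effects.

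Two questions remain. First, the proposition is proved when the treatment causes no cases, whereas the interval is needed when it causes some. Second, a bound that is sharp for each matched set need not give a sharp interval.

\subsection{Motivating Example: Matched Triples}

CYS match each of 1,365 suicide deaths to two accidental deaths, with violent behavior as the treatment. Consider such triples in the absence of bias. Among triples with one treated member, each untreated suicide accounts on average for half of a treated suicide that the treatment did not cause. Among triples with two treated members, each untreated suicide accounts for two. The excess of treated suicides in each group estimates the number of attributable cases in that group, and the two estimates can be added.

The Mantel--Haenszel inversion instead pools the groups. It then places as many attributable cases as possible in the first group, where each one explains twice as much of the pooled excess. As long as the first group has room, only half of the attributable cases in the second group are counted, however large the study.

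\subsection{Contribution, Prior Work, and Outline}

Proposition~\ref{prop:bound} removes the null hypothesis and monotonicity from the upper bound of CYS. Theorem~\ref{thm:valid} gives a new prediction limit with finite-sample coverage. Theorem~\ref{thm:opt} shows that this limit is optimal among all valid limits, at order $I$ and at order $\sqrt I$, where $I$ is the number of matched sets. It also quantifies the loss of the existing method. Theorem~\ref{thm:adapt} gives an adaptive limit that is protected against doing worse than the existing method. Propositions~\ref{prop:beta} and~\ref{prop:uncond} rule out two further improvements.

Attributable effects and the allocation method are due to \citet{R01,R02}, with large-sample computation based on \citet{GKR}. The model of CYS builds on \citet{YCS}. Monotonicity was removed for unstratified experiments by \citet{RH}, and for treated--control pairs, with hidden bias, by \citet{W26}. The loss studied here does not arise in pairs. \citet{HB} estimated attributable effects in experiments by survey-sampling methods with large-sample inference, and our point estimate is of that Horvitz--Thompson type.

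The probability inequality behind Theorem~\ref{thm:valid} is a case of the conjecture of \citet{G05}, proved by \citet{VT}. We include a short proof of this case, which adapts their chain-insertion argument to geometric variables. Theorem~\ref{thm:adapt} uses a preliminary confidence set in the manner of \citet{BB}.

Section~\ref{sec:review} fixes notation and reviews the existing method. Section~\ref{sec:main} states the results, Section~\ref{sec:ex} illustrates them, and Section~\ref{sec:disc} discusses their scope. All proofs are in the supplementary material.

\section{Notation and Review: Attributable Effects in Matched Case$^2$ Studies}\label{sec:review}

\subsection{Notation and Setting}

There are $I$ matched sets of $J\ge2$ units. Unit $ij$ has treatment indicator $Z_{ij}$, an observed covariate $\mathbf x_i$ shared by its set, and an unobserved covariate $u_{ij}\in[0,1]$. Its potential statuses under treatment and control are $Y_{Tij},Y_{Cij}\in\{0,\sM,\sN\}$, standing for non-case, marginal case and narrow case. Put $r_{Tij}=1\{Y_{Tij}\ne0\}$ and $r_{Cij}=1\{Y_{Cij}\neq0\}$.

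Let $\cB$ be the event that in every set the first unit is observed to be a narrow case and the others to be marginal cases. Let $\cF$ collect unit-level attributes that include the covariates. Given $\cF$, the units are independent, $Z_{ij}$ is independent of $(Y_{Tij},Y_{Cij})$, and
\begin{equation}\label{eq:logit}
\operatorname{logit}\PP(Z_{ij}=1\mid\cF)=\eta(\mathbf x_i)+u_{ij}\log\Gamma ,
\end{equation}
where $\eta$ is an unknown function and $\Gamma\ge1$. Write $C_i=Z_{i1}$ and $Z_{i+}=\sum_jZ_{ij}$. The attributable effect is
\[
A=\sum_iD_i,\qquad D_i=Z_{i1}(1-r_{Ci1}),
\]
the number of treated narrow cases who would not have been cases without treatment. Set $i$ is \emph{attributable} if $D_i=1$. Conditioning on $\cH$ means conditioning on $\cF$, $\cB$, all $Z_{i+}$ and all $D_i$.

\begin{definition}
A limit $L$ is a possibly randomized function of the treatment indicators and observed covariates. It is valid at level $\alpha\in(0,1)$ in a model if $\PP(L>A\mid\cH)\le\alpha$ under every distribution in that model.
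\end{definition}

For $1\le m\le J-1$, \emph{stratum} $m$ consists of the $n_m$ sets with $Z_{i+}=m$. Of these, $T_m$ have $C_i=1$, $U_m=n_m-T_m$ have $C_i=0$, and $A_m$ are attributable. Sums over $m$ run from $1$ to $J-1$ unless indicated.

\subsection{Review of the Sensitivity Model}

In the \emph{CYS model}, $\cF=\{(r_{Tij},r_{Cij},\mathbf x_i,u_{ij})\}$, and treatment never prevents a unit from being a case or from being a narrow case. For an always-case, that is, a unit with $r_{Tij}=r_{Cij}=1$, let $\theta_T$ and $\theta_C$ in $(0,1)$ be the probabilities given $\cF$ that $Y_{Tij}=\sN$ and that $Y_{Cij}=\sN$. The model requires
\begin{equation}\label{eq:cys}
1\le\theta_T/\theta_C\le\Theta,\qquad 1\le(1-\theta_C)/(1-\theta_T)\le\Delta .
\end{equation}
Here $D_i=1-r_{Ci1}$ on $\cB$, so $\cH$ is exactly the conditioning used by CYS. Define
\[
K=\Gamma\Theta\Delta,\qquad \omega_m=\frac{Km}{J-m},\qquad p_m=\frac{\omega_m}{1+\omega_m},\qquad q_m=1-p_m .
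\]
Note that $q_1>\dots>q_{J-1}$. Under the null hypothesis that $r_{Tij}=r_{Cij}$ for all units, CYS prove that in stratum $m$
\begin{equation}\label{eq:old}
\frac{m}{m+(J-m)\Gamma}\le\PP(C_i=1\mid\cH)\le p_m .
\end{equation}

\subsection{Review of the Mantel--Haenszel Limit}

The method of \citet{R02} and CYS deletes $b_m$ hypothetically attributable sets from stratum $m$ and tests the remainder. With the bound $p_m$ and exact tail probabilities, its limit is
\begin{equation}\label{eq:MH}
L^{\MH}_\alpha=\min\Big\{\sum_mb_m:\ b_m\in\{0,\dots,T_m\},\ \ \PP^*\Big(\sum_m\Bin(n_m-b_m,q_m)\le\sum_mU_m\Big)>\alpha\Big\}.
\end{equation}
Throughout, $\PP^*$ refers to independent auxiliary variables, with the data held fixed.

\section{An Optimal Sensitivity Analysis in Case$^2$ Studies}\label{sec:main}

\subsection{Sensitivity Bounds Without the Null Hypothesis}

The \emph{general model} allows any $\cF$ as in Section~2.1, and assumes for every unit only that
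\begin{equation}\label{eq:gen}
\begin{split}
\PP(Y_{Tij}=\sN,\,Y_{Cij}\ne0\mid\cF)&\le\Theta\,\PP(Y_{Cij}=\sN\mid\cF),\\
\PP(Y_{Cij}=\sM\mid\cF)&\le\Delta\,\PP(Y_{Tij}=\sM\mid\cF),
\end{split}
\end{equation}
with $\Theta,\Delta\ge1$. It contains the CYS model: the left sides vanish when $r_{Cij}=0$, and for always-cases \eqref{eq:gen} is the pair of upper bounds in \eqref{eq:cys}. In the general model, treatment may cause cases of either type without limit, and it may also prevent cases.

\begin{proposition}\label{prop:bound}
In the general model the $C_i$ are independent given $\cH$. An attributable set has $C_i=1$, and every other set in stratum $m$ satisfies
\[
\PP(C_i=1\mid\cH)\le p_m .
\]
Consequently $L^{\MH}_\alpha$ is valid at level $\alpha$. If the units of a set also satisfy the reverse of \eqref{eq:gen} with $\Theta$ and $\Delta$ replaced by $1$, then the lower bound in \eqref{eq:old} holds for it too.
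\end{proposition}

The extra condition holds in the CYS model under the null hypothesis, so \eqref{eq:old} is a special case. The lower bound can fail when treatment causes marginal cases, as the blocked sets of Section~\ref{sec:opt} show.

The constant $K$ can be reduced in two situations. If $\Theta=1$ or $\Delta=1$, then \eqref{eq:cys} forces $\theta_T=\theta_C$, so in the CYS model both parameters may be set to $1$. Also, CYS introduce a second estimand, $\sum_iZ_{i1}1\{Y_{Ci1}\neq\sN\}$, which counts changes of type as well. For that estimand, with $D_i$ redefined accordingly, all our validity statements hold with $K=\Gamma\Delta$. This is because $\PP(Y_{Tij}=Y_{Cij}=\sN\mid\cF)\le\PP(Y_{Cij}=\sN\mid\cF)$ replaces the first line of \eqref{eq:gen}.

\subsection{Exact Inference for the Attributable Effect}

By Proposition~\ref{prop:bound}, the excess
\[
\hat e_m=T_m-\omega_mU_m
\]
has conditional expectation at most $A_m$. The following steps turn this into an exact limit. Fix a nonempty set $S$ of strata, by default all of them. A geometric variable with mean $w$ has $\PP^*(G\ge k)=\{w/(1+w)\}^k$ for $k=0,1,\dots$.

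\begin{enumerate}
\item To each untreated narrow case in a stratum $m\in S$, attach a geometric variable with mean $\omega_m$.
\item Let $V_S$ be the sum of these variables and one more geometric variable, with mean $\max_{m\in S}\omega_m$.
\item Let $Q_\alpha$ be the least integer $v$ with $\PP^*(V_S>v)\le\alpha$, and report
\[
L_{S,\alpha}=\sum_{m\in S}T_m-Q_\alpha .
\]
\end{enumerate}
We put $L_{\emptyset,\alpha}=0$. The law of $V_S$ is a convolution of at most $J-1$ negative binomial laws, and no search over allocations is needed.

\begin{theorem}\label{thm:valid}
In the general model, for every $I$, $J$, $K$ and $S$, the limit $L_{S,\alpha}$ is valid at level $\alpha$.
\end{theorem}

The proof uses only a bound on the odds in each set, so it also covers sets of unequal sizes. For pairs, $V_{\{1\}}$ is negative binomial and $\max(L_{\{1\},\alpha},0)=L^{\MH}_\alpha$.

\subsection{Optimality}\label{sec:opt}

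From now on, $\Theta$ and $\Delta$ both equal $1$ or both exceed $1$; as noted above, this covers every CYS model. A \emph{competitor} is any limit that is valid at level $\alpha$ in the CYS model. It need not be valid in the general model.

In each stratum, the CYS model contains three kinds of matched set (Lemma~\ref{lem:kinds}):
\begin{itemize}
\item \emph{attributable} sets, with $D_i=1$ and $C_i=1$;
\item \emph{extremal} sets, with $D_i=0$ and $\PP(C_i=1\mid\cH)=p_m$;
\item \emph{blocked} sets, with $D_i=0$ and $C_i=0$.
\end{itemize}

Fix $J$, $K$, $\alpha$ and $\tau_1,\dots,\tau_{J-1}\in(0,1)$, and let $I\to\infty$ with $n_m/I\to\nu_m>0$. Define
\[
e_m=\nu_m\frac{\tau_m-p_m}{q_m},\qquad S_+=\{m:e_m>0\},\qquad \ell=\sum_{m\in S_+}e_m,
\]
\[
\ell^{\MH}=\min\Big\{\sum_mb_m:\ 0\le b_m\le\nu_m\tau_m,\ \sum_mq_mb_m\ge\sum_mq_me_m\Big\}.
\]

We use two laws for the data. In both, given $C_i$ and $Z_{i+}$, the treated marginal cases are a uniformly random subset of the marginal cases. Under $\PP_{\bm\tau}$, the $C_i$ are independent and Bernoulli$(\tau_m)$ in stratum $m$. Under $\PP_{\bm a}$, a uniformly random subset of $a_m$ sets in stratum $m$ is attributable, and each remaining set is independently extremal with probability $\min(\tau_m/p_m,1)$ and blocked otherwise. No set outside the strata is attributable, so $A=\sum_ma_m$. In particular, $\PP_{\bm a}$ covers a study in which the bias is exactly as large as allowed, or is absent when $K=1$.

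\begin{theorem}\label{thm:opt}
Let $L'$ be any sequence of competitors, and let $z=\Phi^{-1}(1-\alpha)$.
\begin{enumerate}
\item[(a)] \emph{Sharp bound.} For every $\epsilon>0$,
\[
\limsup\PP_{\bm\tau}\{L'>I(\ell+\epsilon)\}\le\alpha,
\]
and $L_{S_+,\alpha}/I\to\ell$ in probability under $\PP_{\bm\tau}$.
\item[(b)] \emph{Loss of the existing method.} Under $\PP_{\bm\tau}$, $L^{\MH}_\alpha/I\to\ell^{\MH}\le\ell$ in probability. The inequality is strict whenever $\ell>0$ and $e_m\neq0$ for some $m\ge2$.
\item[(c)] \emph{Efficiency.} Suppose $\ell>0$, $a_m/I\to e_m$ for $m\in S_+$, and $a_m=0$ for the other $m$. Put $\sigma^2=\sum_{m\in S_+}(n_m-a_m)\omega_m$. Then for every $t>0$,
\begin{equation}\label{eq:env}
\limsup\PP_{\bm a}(L'>A-t\sigma)\le\Phi(t-z)=\lim\PP_{\bm a}(L_{S_+,\alpha}>A-t\sigma).
\end{equation}
\end{enumerate}
\end{theorem}

If the treatment odds ratio between narrow and marginal cases exceeds $K$ in every set, then $S_+$ contains every stratum, and the default limit is optimal.

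To see the size of the loss in (b), suppose $0\le\sum_mq_me_m\le q_1\nu_1\tau_1$. Then $\ell^{\MH}=\sum_m(q_m/q_1)e_m$. Attributable cases in the last stratum are discounted by the factor
\[
\frac{q_{J-1}}{q_1}=\frac{K+J-1}{(J-1)\{K(J-1)+1\}},
\]
which equals $1/(J-1)$ at $K=1$ and tends to $1/(J-1)^2$ as $K$ grows.

\subsection{Adaptation, and the Limits of Further Improvement}

The set $S_+$ may be unknown. Also, $L_{S,\alpha}$ can be below $L^{\MH}_\alpha$ in a given sample. One construction addresses both points. For $0<\beta<\alpha$, put
\[
d_m=\Big\{\frac{n_m}2\log\frac{2(J-1)}\beta\Big\}^{1/2},\quad c_m=\frac{d_m}{q_m},\quad
L^0=\sum_m(\hat e_m-c_m)^+,\quad \hat S=\{m:\hat e_m>3c_m\}.
\]
Let $\bar L$ be the largest value of $L^{\MH}_{\alpha-\beta}$ over counts $T'_m\in\{0,\dots,n_m\}$ with $|T_m'-T_m|\le2d_m$ for all $m$, the $n_m$ being fixed. Call the counts $(T_m)$ \emph{decisive} if $L^0\ge\bar L$ and no $\hat e_m$ lies in $(c_m,3c_m]$. Define
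\[
L^\star=\max\big(L^{\MH}_{\alpha-\beta},\ L^0,\ 1\{\text{decisive}\}\,L_{\hat S,\alpha-\beta}\big).
\]

\begin{theorem}\label{thm:adapt}
In the general model, $L^\star$ is valid at level $\alpha$ for every $I$, and $L^\star\ge L^{\MH}_{\alpha-\beta}$ always. If $\beta\to0$ and $\log(1/\beta)=o(I)$, then $L^\star/I\to\ell$ in probability under $\PP_{\bm\tau}$. If also $J=2$ or $\ell^{\MH}<\ell$, then $L^\star$ attains the bound in \eqref{eq:env}.
\end{theorem}

One may take $\beta=\alpha e^{-\sqrt I}$, for example. The next result shows that exact domination of $L^{\MH}_\alpha$ at all levels is incompatible with attaining the sharp bound.

\begin{proposition}\label{prop:beta}
Let $L'_\alpha$, $0<\alpha<1$, be nonrandomized competitors that are nondecreasing in $\alpha$ and satisfy $L'_\alpha\ge L^{\MH}_\alpha$ for all data and all $\alpha$. If $\ell^{\MH}<\nu_1\tau_1$, then $\limsup L'_\alpha/I\le\ell^{\MH}$ along every sequence of data with $T_m/n_m\to\tau_m$.
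\end{proposition}

One might also hope to gain by not conditioning on the totals $Z_{i+}$, so that fully treated sets could count. This brings no first-order gain when the odds ratio is everywhere at least $K$.

\begin{proposition}\label{prop:uncond}
Let the $\mathbf x_i$ be fixed and distinct. Independently for each set, draw $(\phi,\chi)\in(0,1)^2$ from a fixed law. Given $(\phi,\chi)$, treat the units independently, the narrow case with probability $\phi$ and each marginal case with probability $\chi$. Suppose that $s=\phi-K(1-\phi)\chi/(1-\chi)\ge0$ almost surely. Then
\[
\ell=\EE\{s(1-\chi^{J-1})\}.
\]
Moreover, $\limsup\PP\{L'>I(\ell+\epsilon)\}\le\alpha$ for every $\epsilon>0$ and every $L'$ that satisfies $\PP(L'>A\mid\cF,\cB)\le\alpha$ throughout the CYS model.
\end{proposition}

\section{Illustration: Matched Triples}\label{sec:ex}

The published tables of the suicide study do not give the counts $T_m$ and $U_m$, so we use a constructed example. Take $I=1200$ triples, with counts equal to their expectations when $\phi=2/3$ and $\chi=1/2$. Then $(T_1,U_1)=(200,200)$ and $(T_2,U_2)=(400,100)$.

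\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$K$ & $(\hat e_1,\hat e_2)$ & $I\ell^{\MH}$ & $I\ell$ & $L^{\MH}_{0.05}$ & $L_{\{1,2\},0.05}$\\
\midrule
$1$ & $(100,200)$ & $200$ & $300$ & $\approx170$ & $\approx250$\\
$1.5$ & $(50,100)$ & $93.75$ & $150$ & $\approx55$ & $\approx80$\\
\bottomrule
\end{tabular}
\caption{The two methods in the constructed example. The last two columns are rounded large-sample approximations to the exact limits.}
\label{tab:ex}
\end{table}

In Table~\ref{tab:ex} the sharp bound exceeds the Mantel--Haenszel bound by 50\% at $K=1$ and by 60\% at $K=1.5$. The gain is smaller for a rare treatment, since most informative sets then lie in stratum~1. The thresholds in $L^\star$ are too conservative to help at this sample size, and the default limit of Theorem~\ref{thm:valid} is the practical choice.

\section{Summary and Discussion}\label{sec:disc}

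Under the conditioning used by CYS, the largest attributable effect that a large matched case$^2$ study can demonstrate is, to first order, $\sum_m(T_m-\omega_mU_m)^+$. Limits with finite-sample coverage reach this value with the best possible error at the scale $\sqrt I$. They need neither the null hypothesis nor monotonicity.

The optimality statements are asymptotic, with $J$ fixed. Efficiency of the adaptive limit is not claimed in the boundary case $J\ge3$, $e_1>0=e_2=\dots=e_{J-1}$, although $L_{\{1\},\alpha}$ is efficient there. For coverage that is not conditional on the totals, we have proved first-order optimality only under the condition of Proposition~\ref{prop:uncond}. Further assumptions, such as a model for $\eta$ or a limit on the marginal cases caused by treatment, may permit stronger conclusions.

\newpage
\begin{center}\Large Supplementary Material\end{center}

\section*{Proof of Proposition \ref{prop:bound}}

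The event $\cB$, together with the values of the $D_i$, is an intersection of events that each involve one unit. Given these events and $\cF$, the $Z_{ij}$ are therefore independent. Conditioning further on the totals leaves the sets independent.

Fix a set with $D_i=0$. Write $\eta=\eta(\mathbf x_i)$, and let $\pi_j$ be the treatment probability of unit $ij$ before conditioning on the total. By \eqref{eq:logit},
\begin{align*}
\pi_1:(1-\pi_1)&=e^\eta\Gamma^{u_{i1}}\PP(Y_{Ti1}=\sN,Y_{Ci1}\ne0\mid\cF):\PP(Y_{Ci1}=\sN\mid\cF),\\
\pi_j:(1-\pi_j)&=e^\eta\Gamma^{u_{ij}}\PP(Y_{Tij}=\sM\mid\cF):\PP(Y_{Cij}=\sM\mid\cF)\qquad(j\ge2).
\end{align*}
So \eqref{eq:gen} gives $\pi_1\le e^\eta\Gamma\Theta(1-\pi_1)$ and $1-\pi_j\le e^{-\eta}\Delta\pi_j$. Hence
\[
\pi_1(1-\pi_j)\le K(1-\pi_1)\pi_j .
\]

Take an assignment with $m$ treated units, including unit 1, and move the treatment from unit 1 to one of the $J-m$ untreated units. The old assignment is at most $K$ times as likely as the new one. Each assignment with total $m$ and unit 1 untreated arises from exactly $m$ such moves. Summing over moves,
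\[
(J-m)\,\PP(C_i=1\mid\cH)\le Km\,\PP(C_i=0\mid\cH),
\]
which is the upper bound. Under the reverse inequalities, $\Gamma\pi_1(1-\pi_j)\ge(1-\pi_1)\pi_j$, and the same count gives the lower bound.

Finally, $\sum_mU_m$ is stochastically at least $\sum_m\Bin(n_m-A_m,q_m)$. If $L^{\MH}_\alpha>A$, the probability in \eqref{eq:MH} at $b_m=A_m$ is at most $\alpha$. This event has conditional probability at most $\alpha$. \qed

\section*{Proof of Theorem \ref{thm:valid}}

\begin{lemma}\label{lem:chain}
Let $w_0\ge w_1\ge\dots\ge w_n>0$ and $\pi_i=w_i/(1+w_i)$. Let $G_0,\dots,G_n$ be independent geometric variables with means $w_0,\dots,w_n$. For $F\subseteq[n]=\{1,\dots,n\}$, put
\[
W_n(F)=G_0+\sum_{i\in F}G_i-(n-|F|),\qquad g_n(F)=\PP^*\{W_n(F)\ge0\}.
\]
If a random set $\mathbf F$ contains each $i$ independently with probability at least $1-\pi_i$, then $\PP\{g_n(\mathbf F)\le\alpha\}\le\alpha$.
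\end{lemma}

By Poisson mixing, $g_n(\mathbf F)$ is Gaffke's statistic for the variables equal to $1-w_i/w_0$ if $i\in\mathbf F$ and to $1+1/w_0$ otherwise. The lemma thus also follows from Theorem~1 of \citet{VT}, whose method we use. The notation in the proof is local.

\begin{proof}
Adding $i$ to $F$ adds $1+G_i$ to $W_n(F)$, so $g_n$ is increasing under inclusion. We may therefore assume that the inclusion probabilities equal $1-\pi_i$.

For a chain $\emptyset=F_0\subset F_1\subset\dots\subset F_n=[n]$, its \emph{chain law} is the law on $F_0,\dots,F_n$ that gives total mass $g_n(F_j)$ to $\{F_0,\dots,F_j\}$. This is a probability law because $g_n([n])=1$. It gives mass at most $\alpha$ to $\{g_n\le\alpha\}$. So it suffices to couple $\mathbf F$ with a set $\mathbf F'\subseteq\mathbf F$ whose law is a mixture of chain laws.

We use induction on $n$, the case $n=0$ being trivial. For the step to $n+1$, write $\pi=\pi_{n+1}$. Fix a chain on $[n]$, draw a set from its chain law, and add $n+1$ independently with probability $1-\pi$. By the induction hypothesis, it is enough to couple this set with a subset drawn from a mixture of chain laws on $[n+1]$.

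Put $W_j=W_n(F_j)$, $F_j^+=F_j\cup\{n+1\}$, and
\[
f_j(k)=\PP^*(W_j=-k),\qquad \varphi_j(x)=\sum_{k\ge0}f_j(k)x^k .
\]
The sequence $f_j$ is positive exactly for $k\le n-j$. It is log-concave, because geometric laws are log-concave and convolution preserves this property \citep{KG}. We have
\[
a_j:=g_{n+1}(F_j)=\PP^*(W_j\ge1),\quad c_j:=g_n(F_j)=a_j+f_j(0),\quad b_j:=g_{n+1}(F_j^+)=a_j+\varphi_j(\pi).
\]
Let $\zeta_j=f_j(0)/\varphi_j(\pi)$, so that $\zeta_n=1$, and set $\zeta_{-1}=a_{-1}=c_{-1}=0$. We claim that for $0\le j\le n$,
\begin{equation}\label{eq:claims}
\zeta_{j-1}\le\zeta_j,\qquad (1-\zeta_{j-1})(a_j-a_{j-1})\ge\pi(c_j-c_{j-1}).
\end{equation}
For $j=0$ this holds because $a_0=\pi_0c_0$ and $\pi_0\ge\pi$.

For $j\ge1$, let $F_j\setminus F_{j-1}=\{i\}$, $H=1+G_i$ and $f=f_{j-1}$. Then $f_j(k)=\EE^*f(k+H)$. Log-concavity gives $f(k+H)f(0)\le f(k)f(H)$ for $k\ge0$. Hence $f_j(k)/f_j(0)\le f(k)/f(0)$, and summing against $\pi^k$ proves the first claim.

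For the second claim, put $R(x)=\sum_{k\ge0}f(k+1)x^k/\varphi_{j-1}(x)$. Conditioning on $W_{j-1}$ gives
\[
a_j-a_{j-1}=\varphi_{j-1}(\pi_i),\qquad c_j-c_{j-1}=R(\pi_i)\varphi_{j-1}(\pi_i).
\]
Also $1-\zeta_{j-1}=\pi R(\pi)$. Now $R(x)$ is the mean of the nonincreasing function $f(k+1)/f(k)$, $0\le k\le n-j+1$, under weights proportional to $f(k)x^k$. These weights increase stochastically with $x$, so $R$ is nonincreasing. Since $\pi_i\ge\pi$, the second claim follows.

Choose $l\in\{0,\dots,n\}$ at random with $\PP(l\le j)=\zeta_j$, and draw $\mathbf F'$ from the chain law of
\[
F_0\subset\dots\subset F_l\subset F_l^+\subset\dots\subset F_n^+ .
\]
Then $\PP(\mathbf F'\cap[n]\subseteq F_j)=\zeta_jb_j+(1-\zeta_j)a_j=c_j$, so $\mathbf F'\cap[n]$ has the original chain law. By \eqref{eq:claims},
\[
\PP(\mathbf F'=F_j)=(1-\zeta_{j-1})(a_j-a_{j-1})\ge\pi\,\PP(\mathbf F'\cap[n]=F_j).
\]
Given $\mathbf F'\cap[n]$, the element $n+1$ is therefore present with probability at most $1-\pi$. This provides the coupling.
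\end{proof}

To prove the theorem, condition on $\cH$. Apply the lemma to the sets in the strata of $S$ that are not attributable, with $w_i=\omega_{Z_{i+}}$ in decreasing order, $w_0=\max_{m\in S}\omega_m$ and $\mathbf F=\{i:C_i=0\}$. Proposition~\ref{prop:bound} verifies the hypothesis. No untreated narrow case is attributable, so
\[
g_n(\mathbf F)=\PP^*\Big\{V_S\ge\sum_{m\in S}(T_m-A_m)\Big\}.
\]
If $L_{S,\alpha}>A$, then $\sum_{m\in S}(T_m-A_m)\ge Q_\alpha+1$, and so $g_n(\mathbf F)\le\alpha$. \qed

\section*{Proof of Theorem \ref{thm:opt}}

\begin{lemma}\label{lem:kinds}
In each stratum the CYS model contains attributable, extremal and blocked sets. Every $\PP_{\bm a}$ is a mixture of conditional laws given $\cH$ in that model.
\end{lemma}

\begin{proof}
Take $(u_{i1},\dots,u_{iJ})=(1,0,\dots,0)$. For always-cases take $\theta_C=(\Delta-1)/(\Theta\Delta-1)$ and $\theta_T=\Theta\theta_C$, or $\theta_T=\theta_C=1/2$ if $\Theta=\Delta=1$. Both upper bounds in \eqref{eq:cys} are then equalities. As $\theta_T\ge\theta_C$, the statuses can be coupled so that no narrow case is prevented.

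In a set of always-cases, the treatment odds given $\cF$ and $\cB$ are $e^\eta\Gamma\Theta$ for the narrow case and $e^\eta/\Delta$ for each marginal case. Such a set is extremal. Call a unit \emph{caused} if $r_{Tij}=1$ and $r_{Cij}=0$. The model does not restrict its type, and on $\cB$ it must be treated. Making the narrow case caused gives an attributable set. Making $m$ randomly chosen marginal cases caused gives a blocked set in stratum $m$. In each construction the treated marginal cases are uniformly placed given $C_i$. Sets with total $0$ or $J$ are taken to consist of always-cases.
\end{proof}

Every competitor therefore satisfies $\PP_{\bm a}(L'>\sum_ma_m)\le\alpha$ for all $\bm a$. Below we allow the levels of $L_{S,\alpha}$ and $L^{\MH}_\alpha$ to be sequences tending to $\alpha$, as Theorem~\ref{thm:adapt} requires.

\paragraph{Part (a).} The law $\PP_{\bm\tau}$ is the mixture of the $\PP_{\bm a}$ over independent $a_m\sim\Bin(n_m,e_m^+/\nu_m)$. In this mixture $A/I\to\ell$ in probability, which gives the first statement.

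For any $S$, the variable $V_S$ has mean $\sum_{m\in S}\omega_mU_m+O(1)$ and variance $O(I)$. By Chebyshev's inequality,
\begin{equation}\label{eq:first}
L_{S,\alpha}=\sum_{m\in S}\hat e_m+O(\sqrt I).
\end{equation}
Since $\hat e_m/I\to e_m$ in probability, the second statement follows.

\paragraph{Part (b).} Consider any sequence of counts with $T_m/n_m\to\tau_m$. The binomial sum in \eqref{eq:MH} has variance at most $I/4$, and its mean exceeds $\sum_mU_m$ by
\begin{equation}\label{eq:gap}
\sum_mq_m(\hat e_m-b_m).
\end{equation}
By Chebyshev's inequality, for a constant $c$, the tail condition in \eqref{eq:MH} holds if \eqref{eq:gap} is below $-c\sqrt I$ and fails if it is above $c\sqrt I$.

The linear program defining $\ell^{\MH}$ is solved by filling $b_1,b_2,\dots$ in order. Its value is continuous in the upper bounds and in the right-hand side, because $\sum_mq_me_m<\sum_mq_m\nu_m\tau_m$. Rounding to integers costs at most $J-1$. Hence $L^{\MH}_\alpha/I\to\ell^{\MH}$ along every such sequence, and so in probability.

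The point $b_m=e_m^+$ is feasible, so $\ell^{\MH}\le\ell$. Suppose $\ell>0$. If some $e_m<0$, the constraint is slack at this point, and a positive coordinate can be reduced. If $e_m>0$ for some $m\ge2$, reduce $b_m$ by a small $\epsilon$ and increase $b_1$ by $\epsilon q_m/q_1<\epsilon$. This is feasible because $e_1^+<\nu_1\tau_1$. In either case $\ell^{\MH}<\ell$.

\paragraph{Part (c).} Here all sums and products over $m$ are over $S_+$. Put $N_m=n_m-a_m$, which is of exact order $I$. Under $\PP_{\bm a}$ the $U_m$ are independent $\Bin(N_m,q_m)$ variables. With $\xi_m=U_m-N_mq_m$, the central limit theorem gives
\[
W=\frac1\sigma\sum_m\frac{\xi_m}{q_m}\ \Rightarrow\ N(0,1).
\]
Since $\hat e_m=n_m-U_m/q_m$, we have $\sum_m\hat e_m=A-\sigma W$. The variance of $V_{S_+}$ is $\sum_m\omega_m(1+\omega_m)U_m+O(1)=\sigma^2\{1+o_P(1)\}$. The central limit theorem for its geometric summands then gives $Q_\alpha=\sum_m\omega_mU_m+z\sigma+o_P(\sigma)$. Thus
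\[
L_{S_+,\alpha}=A-\sigma\{W+z+o_P(1)\},
\]
which proves the equality in \eqref{eq:env}.

For the inequality, put $h_m=\lceil tN_m\omega_m/\sigma\rceil=O(\sqrt I)$. Let $a'_m=a_m-h_m$ for $m\in S_+$, which is nonnegative for large $I$, and let $a'_m=0$ otherwise. Then $\sum_ma'_m\le A-t\sigma$, where $A$ denotes the fixed number $\sum_ma_m$. So the event $E=\{L'>A-t\sigma\}$ has $\PP_{\bm a'}(E)\le\alpha$.

Given $(U_m)_{m\in S_+}$, the data have the same law under $\PP_{\bm a}$ and $\PP_{\bm a'}$. On the support of $\PP_{\bm a}$, the likelihood ratio of $\PP_{\bm a'}$ to $\PP_{\bm a}$ is therefore the binomial ratio
\[
\Lambda=\prod_m\prod_{k=1}^{h_m}\frac{(N_m+k)p_m}{N_m+k-U_m}
=\prod_m\prod_{k=1}^{h_m}\frac{1+k/N_m}{1+(k-\xi_m)/(N_mp_m)} .
\]
The logarithm of each factor is $\xi_m/(N_mp_m)-k/(N_m\omega_m)+O_P(1/I)$, uniformly in $k\le h_m$. Summing,
\[
\log\Lambda=\sum_m\Big(\frac{h_m\xi_m}{N_mp_m}-\frac{h_m^2}{2N_m\omega_m}\Big)+o_P(1)=tW-\frac{t^2}2+o_P(1).
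\]
For any $c>0$ we have $1_E\le c\Lambda1_E+(1-c\Lambda)^+$, and hence
\[
\PP_{\bm a}(E)\le c\alpha+\EE_{\bm a}(1-c\Lambda)^+ .
\]
Take $c=\exp(tz-t^2/2)$. The last term is the expectation of a bounded continuous function of $\log\Lambda$, and it converges to $\Phi(t-z)-c\,\Phi(-z)$. Since $\Phi(-z)=\alpha$, the result follows. \qed

\section*{Proof of Theorem \ref{thm:adapt}}

Condition on $\cH$. Put $\mu_m=\EE(\hat e_m\mid\cH)\le A_m$ and $S^*=\{m:\mu_m>2c_m\}$. Let $\mathcal E$ be the set of count vectors with $|T_m-\EE(T_m\mid\cH)|\le d_m$ for all $m$. Hoeffding's inequality gives $\PP(\mathcal E^c\mid\cH)\le\beta$.

Since $\hat e_m=T_m/q_m-\omega_mn_m$, every vector in $\mathcal E$ has $|\hat e_m-\mu_m|\le c_m$ for all $m$. Every such vector therefore has $L^0\le A$, and it has $\hat S=S^*$ if it is decisive. There are two cases, and $\cH$ determines which one holds.

\emph{Case 1: no vector in $\mathcal E$ is decisive.} On $\mathcal E$, the event $L^\star>A$ implies $L^{\MH}_{\alpha-\beta}>A$.

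\emph{Case 2: some $\bm T^\circ\in\mathcal E$ is decisive.} Every $\bm T\in\mathcal E$ is within $2d_m$ of $\bm T^\circ$ in each coordinate, so
\[
L^{\MH}_{\alpha-\beta}(\bm T)\le\bar L(\bm T^\circ)\le L^0(\bm T^\circ)\le A .
\]
On $\mathcal E$, the event $L^\star>A$ then implies $L_{S^*,\alpha-\beta}>A$.

By Proposition~\ref{prop:bound} in the first case and Theorem~\ref{thm:valid} in the second, $\PP(L^\star>A\mid\cH)\le\beta+(\alpha-\beta)=\alpha$.

For the asymptotic statements, note that $c_m=o(I)$ and $c_m/\sqrt I\to\infty$. Under both $\PP_{\bm\tau}$ and the $\PP_{\bm a}$ of Theorem~\ref{thm:opt}(c), we have $T_m/n_m\to\tau_m$ in probability. Thus $L^0/I\to\ell$. By \eqref{eq:first} and the proof of part (b), the other terms of $L^\star/I$ are at most $\ell+o_P(1)$. Hence $L^\star/I\to\ell$.

Now work under $\PP_{\bm a}$. With probability tending to one, $\hat e_m>3c_m$ for $m\in S_+$. Also $\hat e_m\le c_m$ for the other $m$, because those $\hat e_m$ have nonpositive mean and variance $O(I)$. The convergence in part (b) holds along every sequence of counts, so $\bar L/I\to\ell^{\MH}$. If $\ell^{\MH}<\ell$, then with probability tending to one the counts are decisive and $L^\star\ge L_{S_+,\alpha-\beta}$. If $J=2$, this inequality always holds, since $L^{\MH}_{\alpha-\beta}\ge L_{\{1\},\alpha-\beta}$. As $L^\star$ is itself a competitor, \eqref{eq:env} gives $\PP_{\bm a}(L^\star>A-t\sigma)\to\Phi(t-z)$. \qed

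\section*{Proof of Proposition \ref{prop:beta}}

Fix $\epsilon>0$ with $\ell^{\MH}+\epsilon<\nu_1\tau_1$, and put $a=\lceil I(\ell^{\MH}+\epsilon)\rceil$. Let $\bm z^\circ$ be the observed assignment, and let $U^\circ$ be its value of $U=\sum_mU_m$. For large $I$ we can choose $a$ sets in stratum 1 whose narrow case is treated in $\bm z^\circ$. Consider the law under which these sets are attributable and all other sets in the strata are extremal. It gives $\bm z^\circ$ positive probability.

Let $\gamma=\PP(U<U^\circ)<1$ under this law. By \eqref{eq:gap} and the inequality $q_1\ell^{\MH}\ge\sum_mq_me_m$, the mean of $U$ is at most $U^\circ-q_1\epsilon I+o(I)$. Hence $\gamma\to1$.

Because $q_1$ is the largest of the $q_m$, every binomial sum in \eqref{eq:MH} with $\sum_mb_m\le a$ is stochastically at least $U$. Every outcome with $U<U^\circ$ therefore has $L'_\gamma\ge L^{\MH}_\gamma>a$. These outcomes already have probability $\gamma$, so validity at level $\gamma$ forces $L'_\gamma(\bm z^\circ)\le a$. For large $I$ we have $\gamma\ge\alpha$, and so $L'_\alpha(\bm z^\circ)\le a$. Letting $\epsilon\to0$ completes the proof. \qed

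\section*{Proof of Proposition \ref{prop:uncond}}

Here $\nu_m=\PP(Z_{i+}=m)$ and $\tau_m=\PP(C_i=1\mid Z_{i+}=m)$. Using $\frac m{J-m}\binom{J-1}m=\binom{J-1}{m-1}$,
\[
e_m=\PP(C_i=1,Z_{i+}=m)-\omega_m\PP(C_i=0,Z_{i+}=m)=\EE\Big\{s\binom{J-1}{m-1}\chi^{m-1}(1-\chi)^{J-m}\Big\}\ge0 .
\]
Summing over $m$ gives the formula for $\ell$.

Since the $\mathbf x_i$ are distinct, the values $\eta(\mathbf x_i)$ can be chosen freely. Fix $b>0$, and build each set from $(\phi,\chi)$ with the units of Lemma~\ref{lem:kinds}, as follows.
\begin{itemize}
\item With probability $1-s$, use only always-cases, with $e^\eta/\Delta=\chi/(1-\chi)$.
\item With probability $s$, make each marginal case caused independently with probability $\chi$, and an always-case otherwise. If all of them are caused, make the narrow case an always-case and take $\eta=b$. If not, make the narrow case caused and take $\eta=-b$.
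\end{itemize}
This is a mixture of laws given $(\cF,\cB)$ in the CYS model, and $A\sim\Bin(I,\ell)$. Under it,
\[
\PP\{L'>I(\ell+\epsilon)\}\le\alpha+\PP\{\Bin(I,\ell)>I(\ell+\epsilon)\}.
\]
Let $b\to\infty$ with $I$ fixed. In both branches the marginal cases are then treated independently with probability $\chi$, independently of the narrow case. The narrow case is untreated with probability $(1-s)/\{1+K\chi/(1-\chi)\}=1-\phi$. So the law of the treatment indicators, which has finite support, converges to the law in the proposition, and the displayed inequality holds for that law. Letting $I\to\infty$ completes the proof. \qed

\end{document}
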